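\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\mA}{\mathbf{A}}\newcommand{\mB}{\mathbf{B}}\newcommand{\mC}{\mathbf{C}}
\newcommand{\mD}{\mathbf{D}}\newcommand{\mE}{\mathbf{E}}\newcommand{\mF}{\mathbf{F}}
\newcommand{\mG}{\mathbf{G}}\newcommand{\mI}{\mathbf{I}}\newcommand{\mO}{\mathbf{O}}
\newcommand{\mQ}{\mathbf{Q}}\newcommand{\mR}{\mathbf{R}}\newcommand{\mS}{\mathbf{S}}
\newcommand{\mT}{\mathbf{T}}\newcommand{\mU}{\mathbf{U}}\newcommand{\mV}{\mathbf{V}}
\newcommand{\mX}{\mathbf{X}}\newcommand{\mY}{\mathbf{Y}}\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\mSig}{\mathbf{\Sigma}}\newcommand{\mPi}{\mathbf{\Pi}}\newcommand{\mDel}{\mathbf{\Delta}}
\newcommand{\ve}{\mathbf{e}}\newcommand{\vm}{\mathbf{m}}\newcommand{\vn}{\mathbf{n}}
\newcommand{\vu}{\mathbf{u}}\newcommand{\vv}{\mathbf{v}}\newcommand{\vw}{\mathbf{w}}
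\newcommand{\vx}{\mathbf{x}}\newcommand{\vy}{\mathbf{y}}\newcommand{\vz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathbb{R}}\newcommand{\E}{\mathbb{E}}\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}\newcommand{\la}{\lambda}
\newcommand{\calA}{\mathcal{A}}\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}\DeclareMathOperator{\ov}{ov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Optimality of the singular value threshold]{When is the singular value threshold optimal for a non-central random matrix with block structure?}
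\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an $M\times N$ random matrix, with Gaussian or genotype entries, whose rows come from $K$ unknown subpopulations, and we let $M/N\to c>0$. The largest singular value reveals the subpopulations once the signal passes the Baik--Ben Arous--P\'ech\'e threshold. We prove that if every subpopulation has proportion at least $1/(4+2\sqrt c)$, then below this threshold no method can reliably detect them or classify the rows better than chance, whatever their relative positions. The conclusion fails for some positions as soon as one proportion is at most $1/(5+2\sqrt c)$. For equally likely, equidistant subpopulations the threshold is optimal if and only if $K\le 4+2\sqrt c$, as predicted in 2016 by Lesieur, De Bacco, Banks, Krzakala, Moore and Zdeborov\'a. For two subpopulations it is optimal if and only if the product of their proportions is at least $1/(6+2\sqrt c)$. We apply these results to the phase change described in population genetics by Patterson, Price and Reich.
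\end{abstract}
\maketitle

\section{Introduction}

A random matrix with a mean of low rank is the usual model for data drawn from several subpopulations, and its largest singular values are the usual tool for finding them. Bryc and Silverstein \cite{BS}, continuing \cite{BBS}, expanded these singular values for an $M\times N$ matrix whose mean has singular values of order $\sqrt{MN}$ and so dominates the noise. Both papers build on the work of Patterson, Price and Reich \cite{PPR}, who asked how faint a structure can be found in a genotype matrix of a given size.

For two subpopulations of equal size, the answer proposed in \cite{PPR} is that their divergence $F_{ST}$ must exceed $1/\sqrt{MN}$. This is the point where the largest singular value leaves the bulk, an instance of the transition of Baik, Ben Arous and P\'ech\'e \cite{BBP}. Structure below it is described in \cite{PPR} as ``essentially undetectable''. That is a statement about all methods, and it is not always true. For a Gaussian mixture of $K$ equally likely and equidistant clusters with $M/N\to c$, Lesieur, De Bacco, Banks, Krzakala, Moore and Zdeborov\'a \cite{LDB} predicted that it is true when $K$ is below
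\begin{equation}\label{Kc}
4+2\sqrt c
\end{equation}
and false when $K$ is above. They obtained \eqref{Kc} from a Taylor expansion of the cavity equations, and the claim for small $K$ rests on solving those equations numerically.

Normalize the signal strength $\theta$ so that the singular value threshold is $\theta=1$. For the mixture above, Banks, Moore, Vershynin, Verzelen and Xu \cite{BMV} proved that the threshold is optimal when $K=2$; see also \cite{PWBM,EJ}. For $K\ge3$ they excluded detection when $\theta^2<2\log(K-1)/(K-1)$, which is $\theta<0.83\dots$ for $K=3$ and $\theta<0.85\dots$ for $K=4$. Their test beats the singular values for large $K$, never smaller than $11$. Variational formulas for the mutual information are known \cite{Mio,Ree,CMX}, but they do not say where the optimum lies. To decide that, one needs a global inequality for a nonlinear Gaussian integral. The inequality that corresponds to $c=0$ and equal proportions was verified with computer assistance by Sly \cite{Sly} for $K=3$ and by Mossel, Sly and Sohn \cite{MSS} for $K=4$, in work on broadcasting on trees; see \cite{OA3,OA4} for recent results at all degrees. To our knowledge, the boundary \eqref{Kc} has remained unproved, and no counterpart was known for arbitrary proportions and positions, the generality considered in \cite{PPR,BBS,BS}.

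This paper proves the prediction and shows that the governing quantity is the size of the smallest subpopulation.

We write $\mA^*$ for the transpose, $[\mA]_{i,j}$ for an entry, $\|\mA\|$ and $\|\mA\|_F$ for the spectral and Frobenius norms, and $\mA\cdot\mA'=\tr\mA^*\mA'$. Inequalities between symmetric matrices refer to the positive semidefinite order, and $\one$ is a vector of ones. Constants $C$ are independent of $N$ and may change from line to line. The symbol $\widetilde O(b_N)$ stands for $O(b_N\log^CN)$, and a subscript $P$ means that a bound holds in probability. Throughout, $N\to\infty$ and
\[
c_N:=M/N\to c\in(0,\infty).
\]

The first assumption describes the mean. A \emph{configuration} consists of positive proportions $\pi_1,\dots,\pi_K$ with sum $1$ and positions $\vm_1,\dots,\vm_K\in\RR^d$, all independent of $N$ and normalized by
\[
\sum_r\pi_r\vm_r=0,\qquad \|\mSig\|=1,\quad\text{where }\mSig=\sum_r\pi_r\vm_r\vm_r^* .
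\]
Let $\sigma$ be a random label with $\Pr(\sigma=r)=\pi_r$, and let $\vx=\vm_\sigma$.

\begin{assumption}\label{A1}
The labels $\sigma_1,\dots,\sigma_M$ are independent copies of $\sigma$, and the $M\times d$ matrix $\mU$ has rows $\vx_i=\vm_{\sigma_i}$. Independently of the labels, the $N\times d$ matrix $\mV$ has independent rows $\vv_j$, each standard normal conditioned on $\|\vv_j\|\le\log N$. For a fixed $\theta\ge0$,
\[
\mB=\theta^{1/2}(MN)^{-1/4}\,\mU\mV^* .
\]
\end{assumption}

The conditioning changes the law of $\mV$ by $o(1)$ in total variation. Its purpose is to keep the allele frequencies in the next assumption inside $(0,1)$.

\begin{assumption}\label{A2}
Given the labels and $\mV$, the entries of the observed matrix $\mX$ are independent, and one of the following holds.
\begin{enumerate}
\item[(G)] $[\mX]_{i,j}$ is normal with mean $[\mB]_{i,j}$ and variance $1$.
\item[(B)] $[\mX]_{i,j}=([\mD]_{i,j}-2p_j)/\sqrt{2p_j(1-p_j)}$, where the genotype $[\mD]_{i,j}$ is binomial with two trials and success probability $p_j+[\mB]_{i,j}\sqrt{p_j(1-p_j)/2}$. The numbers $p_j$ are deterministic and uniformly bounded away from $0$ and $1$.
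\end{enumerate}
\end{assumption}

In both cases $\E(\mX\mid\mB)=\mB$. We write $\Pr_\theta$ for the law of the model, so $\Pr_0$ describes a homogeneous population. Let $\mPi=\mI-\one\one^*/M$. The empirically standardized matrix $\widehat\mX$ is $\mPi\mX$ in case (G). In case (B) it is obtained by using $\widehat p_j=\sum_i[\mD]_{i,j}/(2M)$ in place of $p_j$ when standardizing $\mD$, with $0/0=0$. Its largest singular value $\la_1$ satisfies, in probability,
\begin{equation}\label{bbp}
\frac{\la_1^2}{N}\to\begin{cases}(1+\sqrt c)^2,&\theta\le1,\\ (1+\theta\sqrt c)(1+\sqrt c/\theta)>(1+\sqrt c)^2,&\theta>1.\end{cases}
\end{equation}
This follows from known results, see Section \ref{S:bbp}. Our question is whether anything can be done when $\theta<1$.

A \emph{classifier} is a possibly randomized function of the data with values $\widehat\sigma\in\{1,\dots,K\}^M$. Its advantage over chance is
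\[
\ov(\sigma,\widehat\sigma)=\max_{r,k}\Big|\frac1M\sum_{i=1}^M\big(1_{\sigma_i=r}-\pi_r\big)1_{\widehat\sigma_i=k}\Big| .
\]

\begin{definition}
The structure is \emph{hidden} at $\theta$ if $\Pr_0(\mX\in A_N)\to0$ implies $\Pr_\theta(\mX\in A_N)\to0$, and if $\ov(\sigma,\widehat\sigma)\to0$ in probability for all classifiers. The sets $A_N$ and the classifiers may depend on all parameters, including the $p_j$.

The structure is \emph{visible} at $\theta$ if there are a test of $\Pr_0$ against $\Pr_\theta$ with both errors tending to $0$, and a classifier with $\Pr_\theta(\ov(\sigma,\widehat\sigma)>\eta)\to1$ for some $\eta>0$. Both must be functions of $\widehat\mX$ that do not involve the $p_j$.
\end{definition}

\begin{definition}
A configuration is \emph{regular} if $d=K-1$, $\mSig=\mI$, and either all $\pi_r=1/K$ or $K=2$. In the first case the positions are the vertices of a regular simplex, and we put $\Gamma=K-2$. In the second case we put $\Gamma=1/(\pi_1\pi_2)-4$.
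\end{definition}

\begin{theorem}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold.
\begin{enumerate}
\item[(i)] If
\begin{equation}\label{main}
\min_r\pi_r\ge\frac1{4+2\sqrt c},
\end{equation}
then, for all positions $\vm_1,\dots,\vm_K$, the structure is hidden at every $\theta<1$.
\item[(ii)] Let the configuration be regular. If $\Gamma\le2+2\sqrt c$, the structure is hidden at every $\theta<1$. If $\Gamma>2+2\sqrt c$, it is visible at every $\theta<1$ close enough to $1$.
\item[(iii)] If $\min_r\pi_r\le1/(5+2\sqrt c)$, there are positions for which the structure is visible at every $\theta<1$ close enough to $1$.
\end{enumerate}
\end{theorem}

For the simplex, the condition in (ii) reads $K\le4+2\sqrt c$. This proves the prediction \eqref{Kc} and settles the case of equality. For two subpopulations the condition reads $\pi_1\pi_2\ge1/(6+2\sqrt c)$; the limit $1/6$ as $c\to0$ is familiar from the asymmetric block model \cite{CLM}. Under the same condition, Theorem \ref{T3} shows that the cavity equation of \cite{LDB} has a unique positive solution for every $\theta>1$, and that this solution gives the optimal estimation error.

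The main step is an inequality that involves no large matrices.

\begin{theorem}\label{T2}
Let $a\ge0$ and $\min_r\pi_r\ge1/(4+2a)$. If $\vz$ is a standard normal vector independent of $\vx$, then
\begin{equation}\label{key}
\big\|\Cov\big(\E(\vx\mid\sqrt s\,\vx+\vz)\big)\big\|\le\frac{s}{1-as}\qquad\text{for all $s\ge0$ with $as<1$}.
\end{equation}
\end{theorem}

We first prove \eqref{key} for regular configurations, by means of a closed differential inequality. This argument is short and uses no computer. We then compare an arbitrary configuration with a ``simplex with a real number $\kappa=4+2a$ of vertices'', defined through the Laplace transform of the lognormal law. Finally we pass from integer to real $\kappa$ by a concavity property, which we derive from Thorin's theorem on that law.

\begin{remark}
The new arguments are in Sections \ref{S:reg}, \ref{S:gen} and \ref{S:block}. Sections \ref{S:ent} and \ref{S:crit} reduce Theorem \ref{T1} to them by adapting known methods, which are credited there. The procedures in (ii) and (iii) take exponential time, and we make no claim about efficient algorithms. We also leave open the exact boundary for $K\ge3$ unequal proportions when $4+2\sqrt c<1/\min_r\pi_r<5+2\sqrt c$.
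\end{remark}

\section{Proof of Theorem \ref{T1}}

\subsection{Gaussian channels}
For the moment let $\vx$ be any bounded random vector. For $\mS\ge0$ put $\vy=\mS^{1/2}\vx+\vz$ and
\[
\vu=\E(\vx\mid\vy),\qquad\mC=\Cov(\vx\mid\vy),\qquad\mQ(\mS)=\E\,\vu\vu^* .
\]
Let $\psi(\mS)$ be the relative entropy of the law of $\vy$ with respect to the law of $\vz$. We use the following standard identities \cite{GSV,PP}. The function $\psi$ is twice continuously differentiable on the cone $\mS\ge0$, and for every direction $\mE$ pointing into the cone,
\begin{equation}\label{imms}
\frac{d}{dh}\psi(\mS+h\mE)\Big|_{h=0}=\frac12\,\mE\cdot\mQ(\mS),\qquad
\frac{d}{dh}\mQ(\mS+h\mE)\Big|_{h=0}=\E\,\mC\mE\mC .
\end{equation}
In particular $\psi$ is convex, and $\mQ$ is Lipschitz and nondecreasing. From now on $\psi$ and $\mQ$ refer to $\vx=\vm_\sigma$, so the left side of \eqref{key} is $\|\mQ(s\mI)\|$.

\subsection{Regular configurations}\label{S:reg}
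In a regular configuration, the constant $1$ and the coordinates of $\vx$ form an orthonormal basis of the functions of $\sigma$. Hence
\begin{equation}\label{T}
\vx\vx^*=\mI+\mT(\vx),\qquad\text{where }\mT(\vw)=\E\big((\vx\cdot\vw)\,\vx\vx^*\big)\text{ for }\vw\in\RR^d .
\end{equation}
The symmetry group of the simplex acts irreducibly, and $d=1$ when $K=2$. So in both cases $\mQ(s\mI)=g(s)\mI$ for a scalar function $g$, the matrix $\E\|\vx\|^2\vx\vx^*$ is a multiple of $\mI$, and $\|\mT(\vw)\|_F^2$ is a multiple of $\|\vw\|^2$. In fact
\begin{equation}\label{Gam}
\|\mT(\vw)\|_F^2=\Gamma\|\vw\|^2,\qquad \E\|\vx\|^4=(1+\Gamma)d .
\end{equation}
For the simplex, the first identity follows by taking $\vw=\vx$ and using $\|\vx\|^2=K-1$. For $K=2$ it says that $(\E\vx^3)^2=\Gamma$. The second identity follows from the first and \eqref{T}. Note that $g(0)=0$, $g'(0)=1$, and $0<g(s)<1$ for $s>0$.

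\begin{lemma}\label{L:ode}
For a regular configuration and all $s\ge0$,
\begin{equation}\label{ode}
g'+2s\,(g')^2\le(1-g)\big(1+(1+\Gamma)g\big).
\end{equation}
\end{lemma}

\begin{proof}
Take $\mS=s\mI$, and put $\xi_1=\vx\cdot\vu$ and $\xi_2=(\vx-\vu)\cdot\vu$. Conditioning on $\vy$ gives
\[
\E\xi_1^2+\E\xi_2^2=2\,\E\,\vu^*\mC\vu+\E\|\vu\|^4=\E\|\mC+\vu\vu^*\|_F^2-\E\|\mC\|_F^2 .
\]
By \eqref{T} we have $\mC+\vu\vu^*=\mI+\mT(\vu)$, and by \eqref{imms} we have $\E\|\mC\|_F^2=g'd$. Since $\E\vu=0$, \eqref{Gam} yields
\begin{equation}\label{squares}
\E\xi_1^2+\E\xi_2^2=(1+\Gamma g-g')\,d .
\end{equation}

We bound the left side from below by projecting on the orthogonal random variables $\|\vx\|^2$ and $\vx\cdot\vz$. The vector $\E(\vu\mid\vx)$ is a centered affine function of $\vx$, and $\E\vu\vx^*=g\mI$. So $\E(\vu\mid\vx)=g\vx$, and $\E\xi_1\|\vx\|^2=g\,\E\|\vx\|^4$. Next let $b_k=\E\,\xi_k(\vx\cdot\vz)$. The Jacobian of $\vu$ with respect to $\vz$ is $\sqrt s\,\mC$, and $\xi_1+\xi_2=\|\vx\|^2-\|\vx-\vu\|^2$. Gaussian integration by parts therefore gives
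\[
b_1+b_2=2\sqrt s\;\E\,\vx^*\mC(\vx-\vu)=2\sqrt s\;\E\|\mC\|_F^2=2\sqrt s\,g'd .
\]
Since $\E(\vx\cdot\vz)^2=d$, Bessel's inequality shows that
\[
\E\xi_1^2+\E\xi_2^2\ge g^2\,\E\|\vx\|^4+\frac{b_1^2+b_2^2}{d}\ge\big((1+\Gamma)g^2+2s(g')^2\big)\,d .
\]
Together with \eqref{squares} this is \eqref{ode}.
\end{proof}

\begin{lemma}\label{L:two}
Let the configuration be regular and let $s>0$. If $a\ge0$ and $\Gamma\le2+2a$, then
\begin{equation}\label{up}
\frac1{g(s)}\ge\frac1s-a .
\end{equation}
For every value of $\Gamma$,
\begin{equation}\label{low}
\frac{g(s)}{1-g(s)}\ge s+\frac{\Gamma s^2}{2+4s}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $b>1$. We have $g/(1+ag)<bs$ for small $s>0$. At a first point of equality we would have $g'\ge b(1+ag)^2$, and hence
\[
g'+2s(g')^2\ge b\big((1+ag)^2+2g(1+ag)^3\big)>1+(2+2a)g\ge1+\Gamma g .
\]
This contradicts \eqref{ode}. Letting $b\downarrow1$ gives $g/(1+ag)\le s$, which is \eqref{up}.

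For \eqref{low} we estimate $\vx$ by a quadratic polynomial in $\vy$. Expanding $\mT(\vx)\vx=(\|\vx\|^2-1)\vx$ in the orthonormal basis gives $\mT(\vx)\vx-\E\mT(\vx)\vx=\Gamma\vx$. Also $\mT(\vx)\vz=\mT(\vz)\vx$. Thus
\[
\mT(\vy)\vy-\E\mT(\vy)\vy=\Gamma s\,\vx+\vn,\qquad \vn=2\sqrt s\,\mT(\vx)\vz+\mT(\vz)\vz-\E\mT(\vz)\vz .
\]
The vectors $\vx,\vz,\vn$ are centered and uncorrelated, and $\E\|\vn\|^2=(4s+2)\Gamma d$ by \eqref{Gam}. Let $\omega$ be the right side of \eqref{low}. Then
\[
\vw:=\sqrt s\,\vy+\frac{s}{2+4s}(\Gamma s\,\vx+\vn)=\omega\vx+\sqrt s\,\vz+\frac{s}{2+4s}\vn
\]
is a function of $\vy$, and $\E\|\vw-\omega\vx\|^2=\omega d$. Consequently $(1-g)d\le\E\|\vx-\vw/(1+\omega)\|^2=d/(1+\omega)$, which is \eqref{low}.
\end{proof}

\subsection{Arbitrary configurations}\label{S:gen}
Let $Z$ be standard normal. For $t>0$ and $\ell\ge0$ define
\[
F_t(\ell)=-\log\E\exp\big(-\ell\,e^{\sqrt tZ-t/2}\big),\qquad\mu_t=F_t' .
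\]
Thus $\mu_t(\ell)$ and $-\mu_t'(\ell)$ are the mean and variance of an exponentially tilted lognormal law. The function $\mu_t$ decreases from $\mu_t(0)=1$, and $F_t$ increases from $0$ to $\infty$. For real $\kappa>0$ put
\[
G_t(\kappa)=\int_0^\infty e^{-\kappa F_t(\ell)}\big(-\mu_t'(\ell)\big)\,d\ell .
\]

\begin{lemma}\label{L:mono}
For every $\zeta>0$, the function $t\mapsto\mu_t(\zeta/t)$ is nonincreasing.
\end{lemma}

\begin{proof}
With $V(y)=y^2/2+\zeta e^y$ we have
\[
\mu_t(\zeta/t)=\int e^{y/2}e^{-V(y)/t}dy\Big/\int e^{-y/2}e^{-V(y)/t}dy .
\]
For $v>\min V$ write $\{V\le v\}=[b-w,b+w]$, where $b=b(v)$ and $w=w(v)$. The integral of $e^{\pm y/2}$ over this interval is $4e^{\pm b/2}\sinh(w/2)$. Insert $e^{-V/t}=t^{-1}\int_V^\infty e^{-v/t}dv$. We find that $\mu_t(\zeta/t)$ is the mean of $e^{b(v)}$ under the density proportional to $e^{-v/t}e^{-b/2}\sinh(w/2)$. Its derivative in $t$ is $t^{-2}\Cov(e^{b(v)},v)$, so it suffices to show that $b$ is nonincreasing. Now
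\[
2b'(v)=\frac1{V'(b+w)}+\frac1{V'(b-w)}=\frac{V'(b+w)+V'(b-w)}{V'(b+w)\,V'(b-w)} .
\]
The denominator is negative. The numerator is nonnegative, because $V'$ is convex and has integral zero over $[b-w,b+w]$.
\end{proof}

\begin{lemma}\label{L:comp}
If $\min_r\pi_r\ge1/\kappa$, then $\|\mQ(s\mI)\|\le G_{\kappa s}(\kappa)$ for all $s>0$. Equality holds for the regular simplex with $\kappa=K$.
\end{lemma}

\begin{proof}
Put $t_r=s/\pi_r$, and let $\vw\in\RR^K$ have coordinates $w_r=\sqrt{t_r}\,1_{\sigma=r}+Z_r$, with independent standard normal $Z_r$. Let $\mA$ have columns $\sqrt{\pi_r}\,\vm_r$. Then $\mA\mA^*=\mSig\le\mI$, and $\mA\vw+(\mI-\mSig)^{1/2}\vz$ equals $\sqrt s\,\vx$ plus an independent standard normal vector. Fix a unit vector $\ve$ and put $f_r=\ve\cdot\vm_r$, so that $\Var f_\sigma\le1$. Then
\begin{equation}\label{dp}
\ve^*\mQ(s\mI)\ve\le\Var\E(f_\sigma\mid\vw)=\Var f_\sigma-\E\Var(f_\sigma\mid\vw).
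\end{equation}
On $\{\sigma=r\}$, the joint law of $(\sigma,\vw)$ has density $\pi_r\exp(\sqrt{t_r}\,w_r-t_r/2)$ with respect to the standard normal law. So, with the independent variables $W_r=\pi_r\exp(\sqrt{t_r}Z_r-t_r/2)$,
\[
\E\Var(f_\sigma\mid\vw)=\E\,\frac{\sum_{r<k}W_rW_k(f_r-f_k)^2}{\sum_rW_r}.
\]
We factor this expectation by writing $1/W=\int_0^\infty e^{-\tau W}d\tau$, as is customary for normalized random measures \cite{JLP}. Put
\[
\nu_r(\tau)=\mu_{t_r}(\pi_r\tau),\qquad H(\tau)=\sum_rF_{t_r}(\pi_r\tau),\qquad\text{so that } H'=\sum_r\pi_r\nu_r .
\]
Then
\[
\E\Var(f_\sigma\mid\vw)=\int_0^\infty e^{-H}\sum_{r<k}\pi_r\nu_r\,\pi_k\nu_k\,(f_r-f_k)^2\,d\tau
=\int_0^\infty H'e^{-H}\min_{b\in\RR}\sum_r\pi_r\nu_r(f_r-b)^2\,d\tau .
\]
Since $t_r\le\kappa s$, Lemma \ref{L:mono} with $\zeta=s\tau$ gives $\nu_r(\tau)\ge\nu(\tau):=\mu_{\kappa s}(\tau/\kappa)$. Hence the minimum is at least $\nu\Var f_\sigma$, and $H(\tau)\ge\int_0^\tau\nu=\kappa F_{\kappa s}(\tau/\kappa)$. Integrating by parts,
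\[
\int_0^\infty\nu H'e^{-H}d\tau=1-\int_0^\infty e^{-H}(-\nu')\,d\tau\ge1-G_{\kappa s}(\kappa).
\]
With \eqref{dp} this proves the inequality.

For the regular simplex with $\kappa=K$ we have $\nu_r=\nu$ and $\Var f_\sigma=1$. Moreover $\mSig=\mI$, the kernel of $\mA$ is spanned by $\one$, and $\one\cdot\vw$ is independent of $(\sigma,\mA\vw)$. So every step above is an equality.
\end{proof}

\begin{lemma}\label{L:conc}
For every $t>0$, the function $\kappa\mapsto1/G_t(\kappa)$ is concave on $(0,\infty)$.
\end{lemma}

\begin{proof}
Thorin \cite{Tho} proved that the lognormal law is a generalized gamma convolution; see also \cite{Bon}. Since its support reaches $0$, this means that $\mu_t(\ell)=\int(z+\ell)^{-1}\varrho(dz)$ for a positive measure $\varrho$ on $(0,\infty)$. Put $n_k(\ell)=\int(z+\ell)^{-k}\varrho(dz)$. Then $n_k'=-kn_{k+1}$ and $n_2n_4\ge n_3^2$. In the variable $\phi=F_t(\ell)$, for which $d\phi=n_1d\ell$, we have
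\[
G_t(\kappa)=\int_0^\infty e^{-\kappa\phi}w(\phi)\,d\phi,\qquad w=n_2/n_1 .
\]
Differentiation gives $\frac{d}{d\phi}\log w=n_2/n_1^2-2n_3/(n_1n_2)$, and then
\[
n_1^2\,\frac{d^2}{d\phi^2}\log w=\frac{6n_4}{n_2}-\frac{4n_3^2}{n_2^2}-\frac{4n_3}{n_1}+\frac{2n_2^2}{n_1^2}\ge2\Big(\frac{n_3}{n_2}-\frac{n_2}{n_1}\Big)^2\ge0 .
\]
So $w$ is log-convex.

The rest is a known property of Laplace transforms of log-convex functions (compare \cite{Haw}), which we prove directly. By H\"older's inequality, mixtures of log-convex functions are log-convex. Hence
\[
J(h)=\frac12\int_0^\infty\phi^2e^{-\kappa(\phi+h)}w(\phi+h)\,d\phi=\frac12\int_h^\infty(\phi-h)^2e^{-\kappa\phi}w(\phi)\,d\phi
\]
is log-convex on $[0,\infty)$. We have $J(0)=G_t''(\kappa)/2$, $J'(0)=G_t'(\kappa)$ and $J''(0)=G_t(\kappa)$. Therefore $G_tG_t''\ge2(G_t')^2$, that is, $(1/G_t)''\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
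Fix $t>0$ and an integer $\kappa\ge4$. Apply \eqref{up} to the regular simplex with $\kappa$ vertices, at the point $t/\kappa$ and with $(\kappa-4)/2$ in the role of $a$. By the equality case of Lemma \ref{L:comp},
\[
\frac1{G_t(\kappa)}\ge\frac\kappa t-\frac{\kappa-4}2 .
\]
The right side is affine in $\kappa$. By Lemma \ref{L:conc}, the inequality therefore holds for all real $\kappa\ge4$. Taking $\kappa=4+2a$ and $t=\kappa s$ gives $1/G_{\kappa s}(\kappa)\ge1/s-a$, and Lemma \ref{L:comp} gives \eqref{key}.
\end{proof}

\subsection{The relative entropy}\label{S:ent}
For $d\times d$ matrices $0\le\mR<\mI$ define
\[
\Psi_\theta(\mR)=\psi\Big(\frac{\theta}{\sqrt c}\mR\Big)+\frac1{2c}\tr\big(\mR+\log(\mI-\mR)\big),\qquad\Phi(\theta)=\max_{\mR}\Psi_\theta(\mR)\ge0 .
\]
The maximum is attained, since $\Psi_\theta(\mR)\to-\infty$ as $\|\mR\|\to1$. Let $L$ be the likelihood ratio of the law of $\mX$ under $\Pr_\theta$ to its law under $\Pr_0$.

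\begin{proposition}\label{P:ent}
In case {\rm(G)}, $M^{-1}\E_\theta\log L\to\Phi(\theta)$.
\end{proposition}

Formulas of this kind are proved in \cite{Mio,Ree,CMX}. We include a proof of the form we need. It uses the adaptive interpolation of \cite{BM}, with the order-preserving paths and the continuous-time variance estimate of Reeves \cite{Ree}.

For $t\ge0$ and $\mA_1,\mA_2\ge0$, suppose that we observe $\sqrt t\,\mB$, all $\mA_1^{1/2}\vx_i$ and all $\mA_2^{1/2}\vv_j$, each with independent standard normal noise added. Let $\Lambda$ be the log-likelihood ratio with respect to pure noise, and let $\calF(t,\mA_1,\mA_2)=\E\Lambda/M$. Brackets $\langle\cdot\rangle$ denote the average over independent samples from the posterior law, which are marked by superscripts. Put
\[
\mO_1=\mU^{(1)*}\mU^{(2)}/M,\qquad\mO_2=\mV^{(1)*}\mV^{(2)}/N,\qquad\mQ_k=\E\langle\mO_k\rangle .
\]
Applying \eqref{imms} to the bounded vector $(\mB,\mU,\mV)$, we get
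\begin{equation}\label{grad}
\partial_t\calF=\frac{\theta}{2\sqrt{c_N}}\E\langle\mO_1\cdot\mO_2\rangle,\qquad\nabla_{\mA_1}\calF=\frac{\mQ_1}2,\qquad\nabla_{\mA_2}\calF=\frac{\mQ_2}{2c_N}.
\end{equation}
Moreover $\mQ_1\ge0$ is uniformly bounded, nondecreasing in $(\mA_1,\mA_2)$, and Lipschitz for each $N$.

Let the parameters stay in a bounded set. Every possible value of $\mB$ has entries $\widetilde O(N^{-1/2})$. Hence $\Lambda$ is a Lipschitz function of the noise with constant $\widetilde O(\sqrt N)$, and changing one $\vx_i$ or one $\vv_j$ changes $\Lambda$ by $\widetilde O(1)$. The Gaussian Poincar\'e and Efron--Stein inequalities give
\begin{equation}\label{var}
\Var\Lambda=\widetilde O(N).
\end{equation}

\begin{lemma}\label{L:over}
Fix $\eps\in(0,1]$ and let $\delta=\tr\mQ_1(t,\mA_1+\eps\mI,\mA_2)-\tr\mQ_1(t,\mA_1,\mA_2)$. Then, uniformly on bounded sets of parameters and with $C$ independent of $\eps$,
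\[
\E\langle\|\mO_1-\mQ_1\|_F^2\rangle\le C\sqrt\delta+o(1).
\]
\end{lemma}

\begin{proof}
Let $0\le\mE\le\mI$. Observe in addition independent Brownian motions with drifts $\mE^{1/2}\vx_i$ up to time $h\le\eps$. This amounts to replacing $\mA_1$ by $\mA_1+h\mE$. Let $\Lambda_h$ be the log-likelihood ratio, $\vu_i(h)$ the posterior mean of $\vx_i$, and $\widehat\mQ_h=M^{-1}\sum_i\vu_i(h)\vu_i(h)^*$. The $\vu_i$ are bounded martingales, so
\begin{equation}\label{mart}
\E\|\widehat\mQ_h-\widehat\mQ_0\|_F^2\le\frac CM\sum_i\E\|\vu_i(h)-\vu_i(0)\|^2\le C\delta .
\end{equation}
By It\^o's formula, $\Lambda_\eps-\Lambda_0$ equals $\frac M2\int_0^\eps\mE\cdot\widehat\mQ_h\,dh$ plus a martingale term of variance at most $CM$. So \eqref{var} and \eqref{mart} give $\Var(\mE\cdot\widehat\mQ_0)\le C\delta+o(1)$. The matrices $\mE$ span the symmetric matrices and $\E\widehat\mQ_0=\mQ_1$. Using \eqref{mart} again, we get
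\begin{equation}\label{dis}
\E\|\widehat\mQ_h-\mQ_1\|_F^2\le C\delta+o(1)\qquad(0\le h\le\eps).
\end{equation}

Now take $\mE=\mI$, and let $\mC_{ik}(h)$ be the posterior covariance of $\vx_i$ and $\vx_k$. By \eqref{imms}, $\int_0^\eps\sum_{i,k}\E\|\mC_{ik}\|_F^2\,dh=M\delta\le CM$. So for some $h\le\eps$ we have $M^{-2}\sum_{i,k}\E\|\mC_{ik}(h)\|_F=o(1)$. For this $h$, Jensen's inequality gives
\[
\E\langle\|\mO_1\|_F^2\rangle=\frac1{M^2}\sum_{i,k}\E\langle\vx_i\cdot\vx_k\rangle^2\le\frac1{M^2}\sum_{i,k}\E\big(\vu_i(h)\cdot\vu_k(h)+\tr\mC_{ik}(h)\big)^2=\E\|\widehat\mQ_h\|_F^2+o(1).
\]
Subtract $\|\mQ_1\|_F^2$ and use \eqref{dis}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ent}]
Let $\mR(\cdot)$ be a nondecreasing Lipschitz map from the cone to $\{0\le\mR<\mI\}$. For $0\le h\le1$ solve, on $0\le t\le1$,
\[
\dot\mA_1=\frac\theta{\sqrt c}\mR(\mQ_1),\qquad\dot\mA_2=\theta\sqrt{c_N}\,\mQ_1,\qquad\mA_1(0)=h\mI,\quad\mA_2(0)=0,
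\]
where $\mQ_1$ is evaluated at $(1-t,\mA_1,\mA_2)$. The Picard iterates stay in the cone and preserve order. Hence raising $h$ by $\eps$ raises $\mA_1(t)$ by at least $\eps\mI$ and does not lower $\mA_2(t)$. So, along the path, the quantity $\delta$ of Lemma \ref{L:over} is at most the resulting increase of $\tr\mQ_1$. Fix an integer $n$, take $\eps=n^{-2}$, and sum over $h=0,\eps,\dots,(n-1)\eps$. The sum telescopes, so $\int_0^1\delta\,dt\le C/n$ for some $h\le1/n$. We use this $h$.

By \eqref{grad},
\[
\frac d{dt}\calF(1-t,\mA_1,\mA_2)=\frac\theta{2\sqrt c}\mR(\mQ_1)\cdot\mQ_1-\frac\theta{2\sqrt{c_N}}\E\langle(\mO_1-\mQ_1)\cdot\mO_2\rangle .
\]
Since $\E\langle\|\mO_2\|_F^2\rangle\le N^{-2}\E\|\mV\|_F^4\le C$, the last term has integral $O(n^{-1/4})+o(1)$. At the end of the path the rows and columns decouple. By dominated convergence, the analogue of $\psi$ for $\vv_1$ converges to
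\begin{equation}\label{psiG}
\psi_G(\mA)=\tfrac12\tr\big(\mA-\log(\mI+\mA)\big)=\max_{0\le\mR<\mI}\tfrac12\tr\big(\mR\mA+\mR+\log(\mI-\mR)\big),
\end{equation}
and the convergence is locally uniform because these functions are uniformly Lipschitz. The maximum in \eqref{psiG} is attained at $\mR=\mI-(\mI+\mA)^{-1}$. Thus, up to $O(n^{-1/4})+o(1)$,
\[
\calF(1,0,0)=\psi\Big(\frac\theta{\sqrt c}\int_0^1\mR(\mQ_1)\,dt\Big)+\frac1c\psi_G\Big(\theta\sqrt c\int_0^1\mQ_1\,dt\Big)-\frac\theta{2\sqrt c}\int_0^1\mR(\mQ_1)\cdot\mQ_1\,dt .
\]
If $\mR(\cdot)$ is constant and equal to a maximizer of $\Psi_\theta$, the right side is at least $\Phi(\theta)$ by \eqref{psiG}. If $\mR(\mQ)=\mI-(\mI+\theta\sqrt c\,\mQ)^{-1}$, then by convexity of $\psi$ and $\psi_G$ it is at most $\int_0^1\Psi_\theta(\mR(\mQ_1))\,dt\le\Phi(\theta)$. Let $N\to\infty$ and then $n\to\infty$.
\end{proof}

We now include genotype noise, using Lindeberg's method as in \cite{KXZ}. Let $(\sigma',\mU',\mV',\mB')$ be an independent sample from Assumption \ref{A1}, with expectation $\E'$. Then $L=\E'L(\mB')$, where $L(\mB')$ is the likelihood ratio for the fixed mean $\mB'$. Put
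\[
\calH(\mB',\mX)=\mB'\cdot\mX-\tfrac12\|\mB'\|_F^2 .
\]

\begin{lemma}\label{L:univ}
The following hold in both cases {\rm(G)} and {\rm(B)}.
\begin{enumerate}
\item[(a)] Under $\Pr_0$ and under $\Pr_\theta$, $\E\sup_{\mB'}|\log L(\mB')-\calH(\mB',\mX)|=\widetilde O(\sqrt N)$.
\item[(b)] $\E_0L(\mB)L(\mB')\le e^{\mB\cdot\mB'}$ for all possible values $\mB,\mB'$ of the mean.
\item[(c)] $M^{-1}\log L\to\Phi(\theta)$ in $\Pr_\theta$-probability.
\item[(d)] If $\Phi((1+\eps)\theta)=0$ for some $\eps>0$, then $\E_\theta\|\E_\theta(\mB\mid\mX)\|_F^2=o(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (G), $\log L(\mB')=\calH(\mB',\mX)$ and (b) is an equality. In case (B), write an entry of $\mX$ as $X=(\eta_1+\eta_2)/\sqrt2$, where the two alleles $\eta_1,\eta_2$ are standardized under $\Pr_0$. The likelihood ratio of this entry for the mean $b$ is $(1+b\eta_1/\sqrt2)(1+b\eta_2/\sqrt2)$. So the entry contributes the factor $(1+bb'/2)^2\le e^{bb'}$ to (b). The logarithm of the ratio is
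\[
bX-\tfrac12b^2+\tfrac12b^2\,\Xi+O(|b|^3),\qquad\Xi=1-\tfrac12(\eta_1^2+\eta_2^2).
\]
Given $\mB$, the variables $\Xi_{i,j}$ are independent and bounded, with means $\widetilde O(N^{-1/2})$. By \cite{Lat}, a matrix with independent centered entries and fourth moments at most $1$ has expected norm at most $C(\sqrt M+\sqrt N)$. So the matrix $(\Xi_{i,j})$ has expected norm $\widetilde O(\sqrt N)$. The matrix $([\mB']_{i,j}^2)$ has rank at most $d^2$ and Frobenius norm $\widetilde O(1)$, and $\sum_{i,j}|[\mB']_{i,j}|^3=\widetilde O(\sqrt N)$. This proves (a).

For $\eps\ge0$ let $\mY=\sqrt\eps\,\mB+\mZ$, with new standard normal noise $\mZ$. Let $k(\eps)$ be the relative entropy of the law of $(\mX,\mY)$ with respect to its law when $\mB=0$. By (a), $k(\eps)=\E_\theta\Lambda+\widetilde O(\sqrt N)$, where now
\[
\Lambda=\log\E'\exp\big(\calH(\mB',\mX)+\calH(\sqrt\eps\,\mB',\mY)\big).
\]
For $m\le3$, the $m$-th derivative of $\Lambda$ in $[\mX]_{i,j}$ is a cumulant of $[\mB']_{i,j}$, and so is $\widetilde O(N^{-m/2})$. Condition on $\mB$ and $\mY$. The entries of $\mX$ in cases (B) and (G) then have equal means, variances differing by $\widetilde O(N^{-1/2})$, and bounded third moments. Replacing them one at a time changes the conditional mean of $\Lambda$ by $MN\,\widetilde O(N^{-3/2})=\widetilde O(\sqrt N)$. In case (G), the pair $(\mX,\mY)$ is equivalent to a single observation with parameter $(1+\eps)\theta$. Hence in both cases
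\begin{equation}\label{keps}
k(\eps)/M\to\Phi((1+\eps)\theta).
\end{equation}

Take $\eps=0$. By the Efron--Stein inequality, $\Var(\Lambda\mid\mB)=\widetilde O(N)$. The conditional mean $\E(\Lambda\mid\mB)$ is within $\widetilde O(\sqrt N)$ of its Gaussian version, which has variance $\widetilde O(N)$ by \eqref{var}. With (a) and \eqref{keps}, this proves (c).

Finally, apply \eqref{imms} to the conditional law of $\mB$ given $\mX$. It shows that $k$ is convex and that $2k'(0)=\E_\theta\|\E_\theta(\mB\mid\mX)\|_F^2$. Since $k(0)\ge0$, we have $\eps k'(0)\le k(\eps)$, and (d) follows from \eqref{keps}.
\end{proof}

\subsection{Detection criterion}\label{S:crit}
The next proof restricts the second moment computation of \cite{BMV,PWBM} to small overlaps. The relation between small overlaps and contiguity was developed for symmetric matrices in \cite{EKJ}.

\begin{proposition}[Detection criterion]\label{P:crit}
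Let $0<\theta<1$. If $\Phi(\theta')=0$ for some $\theta'>\theta$, the structure is hidden at $\theta$. If $\Phi(\theta)>0$, it is visible at $\theta$.
\end{proposition}

\begin{proof}
Now $\langle\cdot\rangle$ refers to the posterior given $\mX$, and $\E^\otimes$ to two independent samples from Assumption \ref{A1}. Put $\Omega=\mB^{(1)}\cdot\mB^{(2)}$. We first show that for some $\eta_0>0$,
\begin{equation}\label{local}
\E^\otimes\big(e^\Omega\,1_{\|\mO_1\|_F\le\eta_0}\big)\le C .
\end{equation}
Choose $\theta^2<b<b'<1$. We have $\Omega=\theta\sqrt{c_N}\sum_j\vv_j^{(1)*}\mO_1\vv_j^{(2)}$. If $\|\mO_1\|_F\le\eta_0$ and $\eta_0$ is small, the mean of $e^\Omega$ over $\mV^{(1)},\mV^{(2)}$ is at most
\[
(1+o(1))\det\big(\mI-\theta^2c_N\mO_1\mO_1^*\big)^{-N/2}\le C\exp\big(bM\|\mO_1\|_F^2/2\big).
\]
For $\|\mE\|_F=1$, the variable $\mE\cdot\mO_1$ is an average of $M$ independent bounded centered variables of variance $\tr(\mE\mSig\mE^*\mSig)\le1$. Apply Bernstein's inequality on a fine finite net of such $\mE$. After decreasing $\eta_0$, we find that $\|\mO_1\|_F>\eta$ has probability at most $Ce^{-b'M\eta^2/2}$ for all $\eta\le\eta_0$. This proves \eqref{local}.

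\emph{The hidden case.} By Lemma \ref{L:univ}(b), every set $\calA$ of pairs of samples satisfies
\begin{equation}\label{second}
\E_\theta\big(L\langle1_\calA\rangle\big)=\E_0\big(L^2\langle1_\calA\rangle\big)\le\E^\otimes\big(e^\Omega1_\calA\big).
\end{equation}
Also $\Pr_\theta(L\le\eta)\le\eta$ for every $\eta>0$. So $\E_\theta\langle1_\calA\rangle\to0$ whenever the right side of \eqref{second} tends to $0$. We use this twice.

First take $\calA=\{\Omega\le-\eta M\}$. Since $\E_\theta\langle\Omega^2\rangle\le\E\|\mB\|_F^4\le CM^2$ and $\eta$ is arbitrary, the negative part of $\Omega$ has mean $o(M)$. By Lemma \ref{L:univ}(d), $\E_\theta\langle\Omega\rangle=o(M)$. Hence $\E_\theta\langle|\Omega|\rangle=o(M)$.

Next take $\calA=\{\Omega\le\eta^2M,\ \ov(\sigma^{(1)},\sigma^{(2)})>\eta\}$. By Hoeffding's inequality, the right side of \eqref{second} is at most $2K^2e^{-\eta^2M}$. The two steps together give
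\begin{equation}\label{ovzero}
\E_\theta\langle\ov(\sigma^{(1)},\sigma^{(2)})\rangle\to0 .
\end{equation}

Because $\sum_r\pi_r\vm_r=0$, we have
\begin{equation}\label{Oov}
\|\mO_1\|_F\le C\ov(\sigma^{(1)},\sigma^{(2)}).
\end{equation}
So for $\calA=\{\|\mO_1\|_F\le\eta_0\}$, we have $\langle1_\calA\rangle\to1$ in probability, while $L\langle1_\calA\rangle$ has bounded mean by \eqref{local} and \eqref{second}. Thus $L$ is stochastically bounded under $\Pr_\theta$. The first requirement of being hidden now follows from $\Pr_\theta(\mX\in A_N)\le T\,\Pr_0(\mX\in A_N)+\Pr_\theta(L>T)$.

For the second, let $\vw\in\RR^M$ have coordinates $1_{\sigma_i=r}-\pi_r$, and let $\widehat\vw$ have coordinates $1_{\widehat\sigma_i=k}$ for some classifier $\widehat\sigma$. Then
\[
\E_\theta(\widehat\vw\cdot\vw)^2\le M\,\E_\theta\|\langle\vw\vw^*\rangle\|_F\le M\big(\E_\theta\langle(\vw^{(1)}\cdot\vw^{(2)})^2\rangle\big)^{1/2}.
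\]
Since $|\vw^{(1)}\cdot\vw^{(2)}|\le KM\ov(\sigma^{(1)},\sigma^{(2)})$, this is $o(M^2)$ by \eqref{ovzero}.

\emph{The visible case.} Let $\calG=\{\|\mU'^*\one\|\le\sqrt M\log N\}$ and
\[
\widehat L=\E'\big(1_\calG\,e^{\calH(\mB',\widehat\mX)}\big).
\]
With probability tending to $1$, under $\Pr_0$ and under $\Pr_\theta$,
\begin{equation}\label{hat}
\widehat\mX=\mPi\mX\mDel,\qquad\text{with $\mDel$ diagonal and }\|\mDel-\mI\|=\widetilde O(N^{-1/2}).
\end{equation}
In case (B) this follows from Hoeffding's inequality for the $\widehat p_j$. On $\calG$, the matrix $\mPi\mB'\mDel-\mB'$ then has rank at most $2d$ and norm $\widetilde O(1)$. Also $\|\mX\|=\widetilde O_P(\sqrt N)$ by \cite{Lat}. With Lemma \ref{L:univ}(a), this gives
\begin{equation}\label{unif}
\sup_{\calG}|\calH(\mB',\widehat\mX)-\log L(\mB')|=o_P(M),\qquad\text{so that}\qquad\widehat L=e^{o_P(M)}L\langle1_\calG\rangle .
\end{equation}
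Under $\Pr_0$, $L$ has mean $1$. Under $\Pr_\theta$, the mean of $\langle1_\calG\rangle$ is the prior probability of $\calG$, which tends to $1$. So $M^{-1}\log\widehat L\to\Phi(\theta)$ in $\Pr_\theta$-probability by Lemma \ref{L:univ}(c). The test that rejects when $\log\widehat L>M\Phi(\theta)/2$ therefore has vanishing errors.

Let $\widehat\sigma$ be the labels of a sample from the law with density $1_\calG e^{\calH(\mB',\widehat\mX)}/\widehat L$ with respect to the prior. By Lemma \ref{L:univ}(b) and \eqref{local},
\[
\E_\theta\E'\big(L(\mB')\,1_{\|\mU^*\mU'\|_F\le\eta_0M}\big)\le C .
\]
By \eqref{unif}, the conditional probability that the sample has $\|\mU^*\mU'\|_F\le\eta_0M$ is therefore at most $\exp(-M\Phi(\theta)+o_P(M))$. By \eqref{Oov}, $\ov(\sigma,\widehat\sigma)>\eta_0/C$ with probability tending to $1$.
\end{proof}

\subsection{Conclusion of the proof}
Put $a=\sqrt c$. Suppose that $\mR$ maximizes $\Psi_\theta$ and that $\ve$ is a unit eigenvector of $\mR$ with eigenvalue $\rho>0$. We may vary $\mR$ in both directions $\pm\ve\ve^*$, so \eqref{imms} gives
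\begin{equation}\label{stat}
\ve^*\mQ(\theta\mR/a)\,\ve=\frac{\rho}{\theta a(1-\rho)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Under \eqref{main}, inequality \eqref{key} holds with $a=\sqrt c$ by Theorem \ref{T2}. For a regular configuration with $\Gamma\le2+2a$ it holds by \eqref{up}. In either case let $0<\theta<1$, and suppose that a maximizer $\mR$ of $\Psi_\theta$ has largest eigenvalue $\rho>0$. Since $\mQ$ is nondecreasing, \eqref{stat} and \eqref{key} with $s=\theta\rho/a$ give
\[
\frac{\rho}{\theta a(1-\rho)}\le\frac{\theta\rho}{a(1-\theta\rho)} .
\]
This is false for $\theta<1$. So $\Phi=0$ on $(0,1)$, and Proposition \ref{P:crit} proves (i) and the first assertion of (ii). (The case $\theta=0$ is trivial.)

Now let the configuration be regular with $\Gamma>2+2a$. By \eqref{low}, $g(s)\ge s+(\Gamma/2-1)s^2-O(s^3)$. Hence, for small $s>0$,
\[
\frac{\partial}{\partial s}\Psi_1(as\mI)=\frac d2\Big(g(s)-\frac s{1-as}\Big)>0 .
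\]
So $\Psi_1(\mR)>0$ for some $\mR$, and by continuity $\Phi(\theta)>0$ for all $\theta$ near $1$. Proposition \ref{P:crit} completes the proof of (ii).

For (iii), let $\pi_1$ be the smallest proportion, and take $d=1$ and $\vm_2=\dots=\vm_K$. The function $\Phi$ depends only on the law of $\vx$, so it is that of a regular configuration with
\[
\Gamma=\frac1{\pi_1}+\frac1{1-\pi_1}-4>2+2a .
\]
Again $\Phi(\theta)>0$ near $1$, and Proposition \ref{P:crit} applies.
\end{proof}

\section{Singular values and estimation above the threshold}

We first justify \eqref{bbp}. We then complete the description of regular block matrices, and finally translate the results into the language of population genetics.

\subsection{The largest singular value}\label{S:bbp}
By the law of large numbers, $\|\mPi\mB\|^2/N\to\theta\sqrt c$ in probability. In case (G), after a rotation, $\mPi\mX$ is an $(M-1)\times N$ standard normal matrix plus a matrix of bounded rank. For such a sum, if the squared norm of the mean divided by $N$ tends to $b$, then $\la_1^2/N$ tends to $(1+b)(c+b)/b$ when $b>\sqrt c$, and to $(1+\sqrt c)^2$ otherwise \cite{BGN}. With $b=\theta\sqrt c$ this is \eqref{bbp}.

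In case (B), by \eqref{hat} it suffices to consider $\|\mPi\mX\|$. Given $\mB$, the entries of $\mX-\mB$ are independent, centered and uniformly bounded. Let $\mG$ have independent centered normal entries with the same variances. For such matrices, the universality theorem for norms of independent sums \cite{BvH} gives $\|\mPi\mX\|-\|\mPi(\mB+\mG)\|=\widetilde O_P(N^{1/3})$, uniformly in $\mB$. The variances are $1+\widetilde O(N^{-1/2})$, so by \cite{Lat} replacing them by $1$ changes the norm by $\widetilde O_P(1)$. We are then back in case (G).

\subsection{Block matrices}\label{S:block}
In the mixture of \cite{LDB}, the $K$ cluster centers are independent normal vectors in $\RR^N$ with covariance $(\rho_0/N)\mI$. Their average is independent of their differences. It only adds an independent constant to each column, which carries no information on the labels and does not affect $\widehat\mX$. What remains is case (G) for the regular simplex, with $\theta=\rho_0\sqrt c/K$. The state evolution of \cite{LDB} is, in our notation, the map
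\begin{equation}\label{se}
q\mapsto g\Big(\frac{\theta^2q}{1+\theta\sqrt c\,q}\Big).
\end{equation}
The second half of their prediction is that, for $K$ below \eqref{Kc}, the informative and the nearly uninformative initializations lead to the same fixed point at every signal strength. This is also true.

\begin{theorem}\label{T3}
Let the configuration be regular with $\Gamma\le2+2\sqrt c$, and let $\theta>0$. If $\theta>1$, the map \eqref{se} has exactly one positive fixed point $q_\theta$. If $\theta\le1$ it has none, and we put $q_\theta=0$. The function $\theta\mapsto q_\theta$ is continuous, and the iterates of \eqref{se} converge to $q_\theta$ from every point of $(0,1]$. In case {\rm(G)},
\begin{equation}\label{mmse}
\frac{\E\|\mB-\E(\mB\mid\mX)\|_F^2}{\E\|\mB\|_F^2}\to1-\frac{\theta\sqrt c\,q_\theta^2}{1+\theta\sqrt c\,q_\theta}.
\end{equation}
\end{theorem}

\begin{proof}
Put $a=\sqrt c$. We claim that $s/g(s)+as$ is strictly increasing, or more precisely that $sg'<g(1+ag)$ for $s>0$. If this fails at some $s$, then \eqref{ode} gives
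\[
\frac{g}{s(1-g)}\,(1+ag)\big(1+2g(1+ag)\big)\le1+(1+\Gamma)g .
\]
By \eqref{low} and then \eqref{up},
\[
\frac{g}{s(1-g)}\ge1+\frac{\Gamma s}{2+4s}\ge1+\frac{\Gamma g}{2(1+ag+2g)} .
\]
Also $(1+ag)(1+2g(1+ag))>1+ag+2g$. It follows that $a+2+\Gamma/2<1+\Gamma$, contrary to assumption. This proves the claim. Note that $s/g(s)+as$ runs from $1$ to $\infty$.

Let $q>0$ and $s=\theta^2q/(1+\theta aq)$, so that $\theta^2=s/q+\theta as$. Then $g(s)-q$ has the sign of
\[
\theta^2-s/g(s)-\theta as .
\]
For $\theta\le1$ this is at most $\theta^2-\theta(s/g(s)+as)<0$. For $\theta>1$ it decreases strictly from $\theta^2-1$ to $-\infty$ as a function of $s$. Its zero $s_\theta$ is continuous in $\theta$ and tends to $0$ as $\theta\downarrow1$, and $q_\theta=g(s_\theta)$. So the increasing map \eqref{se} lies above the diagonal on $(0,q_\theta)$ and below it on $(q_\theta,\infty)$. The assertions about fixed points and iterates follow.

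Let $\theta>1$, and let $\mR$ maximize $\Psi_\theta$. Suppose that $\mR\ve=0$ for a unit vector $\ve$. The derivative of $\Psi_\theta$ in the direction $\ve\ve^*$ is $\theta\,\ve^*\mQ\ve/(2a)\ge0$, so it must vanish. Then $\E\,\ve^*\mC\ve=1$, and by \eqref{imms} the second derivative is
\[
\frac{\theta^2\,\E(\ve^*\mC\ve)^2-1}{2c}>0,
\]
which is impossible. So all eigenvalues $\rho$ of $\mR$ are positive. For each of them put $q=\rho/(\theta a(1-\rho))$, and note that $\theta\rho/a=\theta^2q/(1+\theta aq)$. By \eqref{stat} and monotonicity of $\mQ$, the largest eigenvalue satisfies $q\le g(\theta\rho/a)$, so that $q\le q_\theta$. The smallest satisfies $q\ge g(\theta\rho/a)$, so that $q\ge q_\theta$. Hence the maximizer is unique and equals $\rho_\theta\mI$, with $\rho_\theta=\theta aq_\theta/(1+\theta aq_\theta)$.

By the envelope theorem, $\Phi'(\theta)=\rho_\theta q_\theta d/(2a)$. The functions $M^{-1}\E_\theta\log L$ are convex in $\theta$, with derivatives $\E\|\E(\mB\mid\mX)\|_F^2/(2\theta M)$. By Proposition \ref{P:ent} these derivatives converge to $\Phi'(\theta)$. Since $\E\|\mB\|_F^2\sim\theta Md/a$, we obtain \eqref{mmse} for $\theta>1$. The left side of \eqref{mmse} is at most $1$ and nonincreasing in $\theta$, so letting $\theta\downarrow1$ gives \eqref{mmse} for $\theta\le1$.
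\end{proof}

\subsection{Application to a model in population genetics}
Consider $M$ individuals typed at $N$ unlinked markers, in Hardy--Weinberg equilibrium within each subpopulation. Let $p_j$ be the pooled frequency of the $j$-th allele and $p_r(j)$ its frequency in subpopulation $r$. In the Gaussian approximation of genetic drift (compare \cite{Nic,PPR}), the vectors $(p_r(j)-p_j)_{r\le K}$ are independent and centered normal, with covariance $p_j(1-p_j)\mF$. The matrix $\mF\ge0$ encodes the history of the subpopulations, and $\sum_k[\mF]_{r,k}\pi_k=0$.

Suppose that $\sqrt{MN}\,\mF$ is a fixed nonzero matrix. Up to the negligible truncation, this is case (B) with $[\mF]_{r,k}=\theta\,\vm_r\cdot\vm_k/(2\sqrt{MN})$, so that
\[
\theta=2\sqrt{MN}\;\Big\|\Big(\sqrt{\pi_r\pi_k}\,[\mF]_{r,k}\Big)_{r,k}\Big\| .
\]
Under \eqref{main}, the phase change of \cite{PPR} therefore holds for every history and every method. For $\theta>1$ the largest singular value detects the structure. For $\theta<1$ no test is consistent and no assignment of individuals is better than chance, even if $\mF$ and all $p_j$ are known.

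Suppose in particular that all pairs of subpopulations have the same divergence $F_{ST}=\E(p_r(j)-p_k(j))^2/(2p_j(1-p_j))$. For $K$ equal subpopulations, the singular value threshold is
\[
F_{ST}=\frac{K}{2\sqrt{MN}},\qquad\text{and it is optimal if and only if }K\le4+2\sqrt c .
\]
For two subpopulations it is
\[
F_{ST}=\frac1{4\pi_1\pi_2\sqrt{MN}},\qquad\text{and it is optimal if and only if }\pi_1\pi_2\ge\frac1{6+2\sqrt c}.
\]

\subsubsection{Numerical illustration}
The example in \cite{BS} has $c=120/2500$, so $4+2\sqrt c\approx4.44$. At this aspect ratio the threshold is optimal for every history if each subpopulation makes up at least $22.6\%$ of the sample. It is optimal for four equal equidistant subpopulations, and not for five. For two subpopulations, the boundary is at a minority proportion of about $19.2\%$. The proportions $(1/6,1/3,1/2)$ used in \cite{BS} fall under Theorem \ref{T1}(iii). If only the smallest group has diverged, there is a range of divergences in which it can be found although no singular value separates from the bulk.

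\end{document}
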